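\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QE}{\operatorname{QE}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\En}{\mathcal E}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Sharp eigenvalue-sum bounds and the maximum signless Laplacian
energy of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\CS_{n,k}\) be the complete split graph of order \(n\) with \(k\)
dominating vertices. Pinheiro and Trevisan conjectured that a graph of
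this kind has the largest signless Laplacian energy among all graphs of
order \(n\). We prove their conjecture for every \(n\ge1000\), with
\(\CS_{n,\lfloor(n+1)/3\rfloor}\) as the only extremal graph. More
generally, we determine the maximum \(A_\alpha\)-energy whenever
\(32/\sqrt n\le\alpha<1\), and show that only complete split graphs attain
it. The order \(n^{-1/2}\) is best possible. The proof rests on a sharp
bound for the sum \(S_k\) of the \(k\) largest eigenvalues. We also find the
form that Brouwer's inequality takes for signed graphs: the Laplacian
eigenvalues of a signed graph with \(m\) edges satisfy
\[
  S_k\le m+\binom{k+1}{2}+\frac32\Big(\frac k2\Big)^{4/3},
\]
and the last term is asymptotically sharp. This disproves a conjecture of
Wang and Hou.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a simple graph \(G\) of order \(n\) and size \(m\), with degree
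matrix \(D\) and adjacency matrix \(A\). For a real number \(t\), put
\(Q_t(G)=D+tA\), and let \(\lambda_1\ge\cdots\ge\lambda_n\) be the
eigenvalues of this matrix. Their mean is \(2m/n\), and the corresponding
\emph{energy} is
\begin{equation}\label{eq:energy}
  \En_t(G)=\sum_{i=1}^n\left|\lambda_i-\frac{2m}{n}\right|.
\end{equation}
For \(t=-1\) this is the Laplacian energy of Gutman and Zhou
\cite{GutmanZhou}, and \(\QE(G)=\En_1(G)\) is the \emph{signless Laplacian
energy} \cite{Abreu}. Positive values of \(t\) correspond to Nikiforov's
matrices \(A_\alpha=\alpha D+(1-\alpha)A\) with \(0<\alpha<1\)
\cite{Nikiforov}. Indeed, the \(A_\alpha\)-energy \cite{GuoZhou} equals
\(\alpha\En_t(G)\), where \(t=(1-\alpha)/\alpha\).

The maximum Laplacian energy is now known. Write
\(S_k(G)=\lambda_1+\cdots+\lambda_k\). For \(t=-1\), Kothari and Tudose
\cite{KT} proved Brouwer's inequality
\begin{equation}\label{eq:Brouwer}
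  S_k(G)\le m+\binom{k+1}{2}.
\end{equation}
By work of Helmberg and Trevisan \cite{HT}, this settles the problem among
all graphs of a given order. Mojallal \cite{Mojallal} then settled it among
connected graphs, by supplementing \eqref{eq:Brouwer} with a sharp bound in
which \(m\) has coefficient \(2k/n\).

For the signless Laplacian a different extremal graph is expected. The
\emph{complete split graph} \(\CS_{n,k}\) consists of a clique of order
\(k\), an independent set of order \(n-k\), and all edges between the two.
Its size is
\[
  M_{n,k}=\binom k2+k(n-k).
\]

\begin{conjecture}[Pinheiro--Trevisan \cite{PT}]\label{conj:PT}
Among the graphs of order \(n\), the signless Laplacian energy is maximized
by a complete split graph whose independent set has about \(2n/3\)
vertices.
\end{conjecture}

Pinheiro and Trevisan verified the conjectured bound for complete split
graphs, trees, unicyclic graphs and bicyclic graphs, and under several
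conditions on the number of edges or of small eigenvalues. The strongest
general tool to date is the theorem of Yuan and Zhang \cite{YZ} that
\eqref{eq:Brouwer} also holds for \(t=1\). That theorem cannot identify the
maximizer, because for \(t=1\) the inequality is strict whenever \(k\ge2\).
At \(\CS_{n,k}\) with \(k\approx n/3\), its two sides differ by about
\(0.146n\).

We prove a bound that is exact at \(\CS_{n,k}\). In the signless case it
states that, for \(n\ge1000\), \(1\le k\le3n/8\) and
\(\frac12\le c\le\frac34\),
\begin{equation}\label{eq:sharp-intro}
  S_k(G)\le S_k(\CS_{n,k})+c\,(m-M_{n,k}).
\end{equation}
As in \cite{Mojallal}, the choice \(c=2k/n\) removes \(m\) from the energy
estimate. In this way we prove Conjecture~\ref{conj:PT} for \(n\ge1000\).
The finitely many smaller orders are not settled here. The same argument
determines the maximum of \(\En_t\) for every \(t>0\) and
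\(n\ge1000\max\{1,t^2\}\), which covers the \(A_\alpha\)-energy for
\(32/\sqrt n\le\alpha<1\). A restriction of this kind is unavoidable. At
\(\alpha=0\) one obtains the adjacency energy, whose maximum has order
\(n^{3/2}\) \cite{KoolenMoulton}, while complete split graphs have
adjacency energy at most \(2n\).

Following \cite{KT}, we write \(S_k(G)-cm\) as a sum over the edges of
\(G\) of weights determined by a projection \(P\) of rank \(k\). We compare
\(G\) with the complete split graph whose clique carries the \(k\) largest
diagonal entries of \(P\). If \(P\) is not the leading spectral projection
of that graph, the spectral gap forces a loss. Our main estimate shows that
this loss exceeds the gain from any set of edge changes.

To locate the relevant index \(k\), we adapt a quadratic majorant of Yuan
and Zhang. The same calculation answers a second question. The Laplacian
and the signless Laplacian are the Laplacians of the all-positive and
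all-negative signings of \(G\), and both satisfy \eqref{eq:Brouwer}. Wang
and Hou \cite{WangHou} conjectured that every signed graph satisfies
\eqref{eq:Brouwer} once \(1\) is added to the right-hand side. We show that
the necessary correction is unbounded, and that it is asymptotic to
\(\frac32(k/2)^{4/3}\).

Section~\ref{sec:preliminaries} contains the notation and the precise
statements. The sharp bound is proved in Section~\ref{sec:sharp}, and the
Brouwer-type bounds in Section~\ref{sec:Brouwer}. In
Section~\ref{sec:energy} we compute the maximum energy, and in
Section~\ref{sec:equality} we identify the extremal graphs.

\section{Preliminaries and main results}\label{sec:preliminaries}

From now on \(t>0\) is fixed and \(T=\max\{1,t\}\). Let \(B_k(G)\) be the
sum of the \(k\) smallest eigenvalues of \(Q_t(G)\). We write
\(x_+=\max\{x,0\}\), \(J\) for the all-ones matrix, and \(e_i\) for the
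standard basis vectors. Whenever an index \(k\) is given, we put
\[
  s=n-k,\qquad h_n(k)=\frac{ks(s-1)}{n}.
\]
Since \(M_{n,k}=\binom n2-\binom s2\), we have
\begin{equation}\label{eq:h}
  h_n(k)=k(n-1)-\frac{2k}{n}M_{n,k}=\frac{2k}{n}\binom s2.
\end{equation}

All projections are real and orthogonal. If \(P\) is a projection of rank
\(k\) and \(p_i=P_{ii}\), then
\begin{equation}\label{eq:rows}
  0\le p_i\le1,\qquad \sum_ip_i=k,\qquad
  \sum_{j\ne i}P_{ij}^2=p_i(1-p_i),
\end{equation}
and
\begin{equation}\label{eq:trace}
  \tr\big(PQ_t(G)\big)=\sum_{ij\in E(G)}(p_i+p_j+2tP_{ij}).
\end{equation}
Both \(S_k(G)\) and \(B_k(G)\) are traces of this form, with \(P\) the
projection onto the span of \(k\) suitable eigenvectors. The complement of
\(G\) satisfies
\begin{equation}\label{eq:complement}
  Q_t(G)+Q_t(\overline G)=(n-1)I+t(J-I).
\end{equation}

The following formula is standard.

\begin{lemma}\label{lem:index}
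For every graph \(G\),
\[
  \frac{\En_t(G)}2=\max_{0\le r\le n}\Big(S_r(G)-\frac{2mr}{n}\Big).
\]
\end{lemma}

\begin{proof}
The numbers \(\lambda_i-2m/n\) are nonincreasing and sum to zero. Their
largest initial sum is the sum of the positive ones, which is half the sum
of their absolute values.
\end{proof}

For \(1\le k\le n/2\), put
\[
  g=s-1-t,\qquad b=g+tk=s-1+t(k-1),
\]
and let \(\gamma_k\) be the positive solution of
\begin{equation}\label{eq:gamma}
  \gamma_k(\gamma_k+b)=t^2ks.
\end{equation}

\begin{lemma}\label{lem:split}
Let \(H\cong\CS_{n,k}\) have clique \(K\) of order \(k\) and independent
set \(W\) of order \(s\). Let \(\Pi\) be the coordinate projection onto
\(K\), and put \(f_K=\mathbf 1_K/\sqrt k\) and \(f_W=\mathbf 1_W/\sqrt s\).
Define \(\theta\in(0,\pi/4]\) by \(\sin^2\theta=\gamma_k/(b+2\gamma_k)\),
and set
\[
  u=\cos\theta\,f_K+\sin\theta\,f_W,\qquad
  v=\sin\theta\,f_K-\cos\theta\,f_W,\qquad
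  P^+=\Pi-f_Kf_K\tp+uu\tp.
\]
Then \(P^+\) is a projection of rank \(k\), and
\begin{equation}\label{eq:decomposition}
  Q_t(H)=kI+gP^++(tk+\gamma_k)uu\tp-\gamma_kvv\tp.
\end{equation}
If \(g>0\), then \(S_k(H)=\tr(P^+Q_t(H))=k(n-1)+\gamma_k\), and
\begin{equation}\label{eq:lower}
  \frac{\En_t(\CS_{n,k})}2\ge h_n(k)+\gamma_k.
\end{equation}
\end{lemma}

\begin{proof}
A vector of sum zero supported on \(K\) is an eigenvector for
\(n-1-t=k+g\). A vector of sum zero supported on \(W\) is an eigenvector
for \(k\). In the basis \(f_K,f_W\) of the remaining plane, \(Q_t(H)\) is
\[
  \begin{pmatrix}k+b&t\sqrt{ks}\\ t\sqrt{ks}&k\end{pmatrix}.
\]
By \eqref{eq:gamma}, this matrix has eigenvalues \(k+b+\gamma_k\) and
\(k-\gamma_k\), with eigenvectors \(u\) and \(v\). This gives
\eqref{eq:decomposition} and the value of \(S_k(H)\). Inequality
\eqref{eq:lower} follows from Lemma~\ref{lem:index} and \eqref{eq:h}.
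\end{proof}

We can now state the sharp bound, together with a companion for the
smallest eigenvalues.

\begin{theorem}[Sharp eigenvalue-sum bound]\label{thm:sharp}
Let \(n\ge1000T^2\) and \(1\le k\le3n/8\). If \(t>1\), assume also that
\(k\ge n/4\). Then for every \(c\in[\frac12,\frac34]\), every graph \(G\)
of order \(n\) and size \(m\) satisfies
\begin{align}
  S_k(G)&\le k(n-1)+\gamma_k+c\,(m-M_{n,k}),\label{eq:top}\\
  B_k(G)&\ge c\left(m-\binom{n-k}2\right).\label{eq:bottom}
\end{align}
The graph \(\CS_{n,k}\) attains equality in \eqref{eq:top}.
\end{theorem}

Our principal result follows from it.

\begin{theorem}\label{thm:main}
Let \(n\ge1000T^2\). The maximum of \(\En_t(G)\) over all graphs of order
\(n\) is
\begin{equation}\label{eq:maximum}
  2\max_{n/4\le k\le3n/8}\big(h_n(k)+\gamma_k\big),
\end{equation}
and every graph attaining it is a complete split graph. If \(0<t\le1\), and
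in particular for the signless Laplacian energy, the only such graph is
\(\CS_{n,\lfloor(n+1)/3\rfloor}\).
\end{theorem}

A \emph{signed graph} \(\Gamma\) is a graph with a sign \(\pm1\) on each
edge. Its adjacency matrix \(A_\Gamma\) records these signs, and its
Laplacian is \(D-A_\Gamma\). Let \(S_k(\Gamma)\) be the sum of the \(k\)
largest eigenvalues of this Laplacian.

\begin{theorem}[Brouwer's inequality for signed graphs]\label{thm:signed}
Every signed graph \(\Gamma\) of order \(n\) and size \(m\) satisfies
\begin{equation}\label{eq:signed}
  S_k(\Gamma)\le m+\binom{k+1}2+\frac32\Big(\frac k2\Big)^{4/3}
  \qquad(1\le k\le n).
\end{equation}
Conversely, as \(k\to\infty\) there are signed complete graphs with
\[
  S_k(\Gamma)\ge m+\binom{k+1}2
  +\Big(\frac32-o(1)\Big)\Big(\frac k2\Big)^{4/3}.
\]
\end{theorem}

The lower bound uses the following classical construction of equiangular
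lines.

\begin{theorem}[Taylor \cite{Taylor}]\label{thm:Taylor}
For every odd prime power \(q\), there is a symmetric matrix of order
\(q^3+1\), with zero diagonal and all other entries \(\pm1\), whose
eigenvalues are \(q^2\) and \(-q\). The multiplicity of \(q^2\) is
\(q^2-q+1\).
\end{theorem}

\section{Proof of the sharp eigenvalue-sum bound}\label{sec:sharp}

Throughout this section \(n\), \(k\) and \(c\) satisfy the hypotheses of
Theorem~\ref{thm:sharp}. Since \(n\le8s/5\) and \(1+t\le2T^2\), we have
\begin{equation}\label{eq:sizes}
  g\ge0.99s,\qquad 50t^2\le0.08s.
\end{equation}

Fix a projection \(P\) of rank \(k\). Let \(K\) be a set of \(k\) vertices
with the largest values of \(p_i\), and let \(W\) be the set of the other
vertices. Take \(H\), \(\Pi\), \(\theta\), \(u\), \(v\) and \(P^+\) from
Lemma~\ref{lem:split} for this partition, and put
\[
  X^+=Q_t(H),\qquad X^-=Q_t(H)-t(J-I),\qquad P^-=\Pi.
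\]
The sign \(+\) will give \eqref{eq:top}, and the sign \(-\) will give
\eqref{eq:bottom}. For either choice of sign, define
\[
  \Delta=P-P^\pm,\qquad r_i=\|\Delta e_i\|^2,\qquad
  R=\max\Big\{\sum_{i\in K}r_i,\ \sum_{i\in W}r_i\Big\}.
\]
Finally, let \(x_i=1-p_i\) for \(i\in K\) and \(x_i=p_i\) for \(i\in W\).
Then \(x_i=\|(P-\Pi)e_i\|^2\). By \eqref{eq:rows} and the choice of \(K\),
\begin{equation}\label{eq:x}
  \sum_{i\in K}x_i=\sum_{j\in W}x_j,\qquad
  x_i+x_j\le1\quad(i\in K,\ j\in W).
\end{equation}

The usual curvature inequality for a spectral projection (see, for example,
\cite{VuLei}) involves the mean of the two sums in the definition of \(R\).
We need their maximum.

\begin{lemma}\label{lem:gap}
With \(R\) defined for the corresponding sign,
\[
  \tr(PX^+)\le k(n-1)+\gamma_k-gR,\qquad
  \tr(PX^-)\le k(n-1)-gR.
\]
\end{lemma}

\begin{proof}
For the sign \(-\) we have \(r_i=x_i\), so both sums in \eqref{eq:x} equal
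\(R\). The matrix \(X^-\) is block diagonal. Its block on \(K\) is
\((n-1)I\), and its block on \(W\) is \((k+t)I-tJ\preceq(k+t)I\). Hence
\[
  \tr(PX^-)\le(n-1)(k-R)+(k+t)R=k(n-1)-gR.
\]

For the sign \(+\), put
\[
  \eta=k-\tr(PP^+),\qquad
  \eta_u=\|\Delta u\|^2=1-u\tp Pu,\qquad
  \eta_v=\|\Delta v\|^2=v\tp Pv.
\]
By \eqref{eq:decomposition},
\begin{equation}\label{eq:loss}
  k(n-1)+\gamma_k-\tr(PX^+)=g\eta+(tk+\gamma_k)\eta_u+\gamma_k\eta_v.
\end{equation}
Expanding \(\Delta^2\) gives \(\tr(P^+\Delta^2)=\eta\) and
\(\tr\Delta^2=2\eta\). The vectors \(\Delta u=(P-I)u\) and \(\Delta v=Pv\)
are orthogonal, and \(f_K=\cos\theta\,u+\sin\theta\,v\). Since
\(\Pi=P^+-uu\tp+f_Kf_K\tp\), it follows that
\[
  \sum_{i\in K}r_i=\tr(\Pi\Delta^2)=\eta+(\eta_v-\eta_u)\sin^2\theta,
  \qquad
  \sum_{i\in W}r_i=\eta-(\eta_v-\eta_u)\sin^2\theta.
\]
As \(b\ge g\), we have \(g\sin^2\theta\le\gamma_k\). Therefore
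\(gR\le g\eta+\gamma_k(\eta_u+\eta_v)\), and \eqref{eq:loss} completes the
proof.
\end{proof}

\begin{lemma}\label{lem:entries}
For either sign, the following hold.
\begin{enumerate}
\item[(i)] \(P^\pm_{ij}\ge0\) for \(i\in K\) and \(j\in W\).
\item[(ii)] \(2t|P^\pm_{ij}|\le0.004\) if \(i\ne j\) both lie in \(K\) or
both lie in \(W\).
\item[(iii)] \(x_i\le r_i+0.032\) for every \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are immediate for the sign \(-\). For the sign \(+\),
\[
  P^+-\Pi=\sin^2\theta\,(f_Wf_W\tp-f_Kf_K\tp)
  +\sin\theta\cos\theta\,(f_Kf_W\tp+f_Wf_K\tp),
\]
which gives (i). Each column of this matrix has norm \(\sin\theta/\sqrt k\)
or \(\sin\theta/\sqrt s\), and \(k\le s\). We have
\(\sin^2\theta\le\gamma_k/b\le t^2ks/b^2\) and \(b\ge\min\{1,t\}(n-2)\).
Thus
\begin{equation}\label{eq:column}
  \|(P^+-\Pi)e_i\|\le\frac{\sin\theta}{\sqrt k}
  \le\frac{t\sqrt s}{b}\le\frac{T\sqrt n}{n-2}<0.032.
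\end{equation}

The quantity in (ii) is at most \(2t\sin^2\theta/k\). If \(t\le1\), this is
less than \(2(0.032)^2<0.004\). If \(t>1\), it is at most
\(t/k\le4t/n\le0.004\).

Finally,
\[
  x_i-r_i=e_i\tp\big[(P-\Pi)^2-(P-P^+)^2\big]e_i
  =e_i\tp(P^+-\Pi)(2P-I)e_i.
\]
The matrix \(2P-I\) is orthogonal, so (iii) follows from
\eqref{eq:column}.
\end{proof}

The numerical part of the argument is contained in the next lemma. Put
\[
  \mu=0.948-c,\qquad \rho=\frac c2-0.044,\qquad \nu=0.956-\frac c2.
\]
For \(\frac12\le c\le\frac34\) these numbers satisfy
\begin{equation}\label{eq:margins}
  0.198\le\mu<\nu,\qquad \rho\ge0.206,\qquad 0.581\le\nu<1,\qquad
  \nu+\rho=0.912.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let \(\xi,\zeta\in[0,1]\), and suppose that \(\xi+\zeta\le0.936\) if both
are positive. Define
\[
  \ell_1=\Big(1-\frac\mu\xi\Big)_+,\qquad
  \ell_2=\Big(1-\frac\rho\zeta\Big)_+,\qquad
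  \ell_3=\frac{(1-\xi)(\xi-\nu)_+}{\xi^2},
\]
where an expression with zero denominator is read as zero. Then
\(\ell_1+\ell_2+\ell_3<0.9\).
\end{lemma}

\begin{proof}
By \eqref{eq:margins}, \(\ell_1\le0.802\) and \(\ell_2\le0.794\). If
\(\ell_3>0\), then with \(z=1/\xi\),
\[
  \ell_3=(z-1)(1-\nu z)\le\frac{(1-\nu)^2}{4\nu}<0.08.
\]
This settles the case \(\ell_2=0\). If \(\ell_1=0\), then \(\ell_3=0\) as
well, and we are done again. So assume that \(\ell_1,\ell_2>0\). Then
\(\xi+\zeta\le0.936\).

Suppose that \(\ell_3=0\). The function \(\sqrt\mu+\sqrt\rho\) is concave
in \(c\), and its square exceeds \(1.04\) at \(c=\frac12\) and at
\(c=\frac34\). By the Cauchy--Schwarz inequality,
\[
  \ell_1+\ell_2=2-\frac\mu\xi-\frac\rho\zeta
  \le2-\frac{(\sqrt\mu+\sqrt\rho)^2}{\xi+\zeta}
  \le2-\frac{1.04}{0.936}<0.9.
\]

Suppose that \(\ell_3>0\). Then \(\xi-\nu\) and \(\zeta-\rho\) are positive
and have sum at most \(0.024\). Also \(\xi\le0.936-\rho\le0.73\). Hence
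\[
  \ell_1+\ell_2+\ell_3
  \le\Big(1-\frac{0.198}{0.73}\Big)+\frac{0.024}{0.206}
  +\frac{0.419\cdot0.024}{0.581^2}
  <0.73+0.12+0.03<0.9.\qedhere
\]
\end{proof}

For distinct vertices \(i,j\), define
\[
  w_{ij}=p_i+p_j+2tP_{ij}-c,\qquad
  \chi_{ij}=
  \begin{cases}
    -w_{ij},&ij\in E(H),\\
    w_{ij},&ij\notin E(H).
  \end{cases}
\]
Thus \(\chi_{ij}\) is the gain from changing the pair \(ij\) in \(H\). By
\eqref{eq:trace}, every graph \(G'\) of size \(m'\) on the same vertex set
satisfies
\begin{equation}\label{eq:compare}
  \tr\big(PQ_t(G')\big)
  =\tr(PX^+)+c\,(m'-M_{n,k})+\sum_{ij\in E(G')\triangle E(H)}\chi_{ij}.
\end{equation}
We now bound the total gain.

\begin{theorem}\label{thm:gain}
For either sign,
\[
  \sum_{i<j}(\chi_{ij})_+\le0.98\,sR.
\]
If \(R=0\), then \(\chi_{ij}<0\) for all \(i\ne j\).
\end{theorem}

\begin{proof}
Put \(y_i=(x_i-0.032)_+\). By Lemma~\ref{lem:entries}(iii),
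\(y_i\le r_i\). Hence the sums \(Y_K=\sum_{i\in K}y_i\) and
\(Y_W=\sum_{i\in W}y_i\) are at most \(R\).

In terms of the \(x_i\),
\[
  \chi_{ij}=
  \begin{cases}
    x_i-x_j-(1-c)-2tP_{ij},&i\in K,\ j\in W,\\
    x_i+x_j-c+2tP_{ij},&i,j\in W,\\
    x_i+x_j-(2-c)-2tP_{ij},&i,j\in K.
  \end{cases}
\]
Substitute \(P_{ij}=P^\pm_{ij}+\Delta_{ij}\). Use
Lemma~\ref{lem:entries}(i) and (ii), the bounds
\(0\le x_i\le y_i+0.032\), and the inequality
\(2t|\Delta_{ij}|\le0.02+50t^2\Delta_{ij}^2\). This gives
\begin{equation}\label{eq:pairs}
  \chi_{ij}\le50t^2\Delta_{ij}^2+
  \begin{cases}
    y_i-\mu,&i\in K,\ j\in W,\\
    y_i+y_j-2\rho,&i,j\in W,\\
    y_i+y_j-2\nu,&i,j\in K.
  \end{cases}
\end{equation}
If \(R=0\), then \(\Delta=0\) and all \(y_i\) vanish, which proves the last
assertion.

Let \(\xi=\max_{i\in K}y_i\) and \(\zeta=\max_{i\in W}y_i\). If both are
positive, then \(\xi+\zeta\le1-2(0.032)=0.936\) by \eqref{eq:x}. Let
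\(\ell_1,\ell_2,\ell_3\) be as in Lemma~\ref{lem:scalar}.

Convexity gives \((y-\mu)_+\le\ell_1y\) on \([0,\xi]\) and
\((y-\rho)_+\le\ell_2y\) on \([0,\zeta]\). Therefore
\begin{equation}\label{eq:two-sums}
  \sum_{i\in K,\,j\in W}(y_i-\mu)_+\le s\ell_1Y_K,\qquad
  \sum_{\{i,j\}\subseteq W}(y_i+y_j-2\rho)_+\le s\ell_2Y_W.
\end{equation}

We claim that also
\begin{equation}\label{eq:third-sum}
  \sum_{\{i,j\}\subseteq K}(y_i+y_j-2\nu)_+\le s\ell_3Y_K.
\end{equation}
We may assume that \(\xi>0\). On \([0,\xi]^2\), the function
\((y+y'-2\nu)_+\) is convex in each variable. It vanishes when \(yy'=0\),
because \(\xi\le1<2\nu\). Hence it is at most \(2(\xi-\nu)_+yy'/\xi^2\),
and the left-hand side of \eqref{eq:third-sum} is at most
\((\xi-\nu)_+Y_K^2/\xi^2\). By \eqref{eq:x},
\[
  Y_K\le\sum_{i\in K}x_i=\sum_{j\in W}x_j\le s(1-\xi).
\]
This proves \eqref{eq:third-sum}.

Finally, \(\sum_{i<j}\Delta_{ij}^2\le\frac12\sum_ir_i\le R\). Combining
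\eqref{eq:pairs}--\eqref{eq:third-sum} with Lemma~\ref{lem:scalar} and
\eqref{eq:sizes}, we obtain
\[
  \sum_{i<j}(\chi_{ij})_+
  \le\big(50t^2+(\ell_1+\ell_2+\ell_3)s\big)R\le0.98\,sR.\qedhere
\]
\end{proof}

\subsection{Proof of the sharp bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose \(P\) with \(\tr(PQ_t(G))=S_k(G)\), and take the sign \(+\). Apply
\eqref{eq:compare} to \(G\). By Lemma~\ref{lem:gap},
Theorem~\ref{thm:gain} and \eqref{eq:sizes},
\begin{equation}\label{eq:remainder}
  S_k(G)\le k(n-1)+\gamma_k+c\,(m-M_{n,k})-0.01\,sR.
\end{equation}
This proves \eqref{eq:top}. Equality for \(\CS_{n,k}\) is part of
Lemma~\ref{lem:split}.

Next choose \(P\) with \(\tr(PQ_t(G))=B_k(G)\), and take the sign \(-\).
The size \(\overline m\) of \(\overline G\) satisfies
\(\overline m-M_{n,k}=\binom s2-m\). Use \eqref{eq:complement}, and apply
\eqref{eq:compare} to \(\overline G\). Then
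\begin{align*}
  B_k(G)
  &=k(n-1)+t\tr\big(P(J-I)\big)-\tr\big(PQ_t(\overline G)\big)\\
  &\ge k(n-1)-\tr(PX^-)+c\left(m-\binom s2\right)-0.98\,sR\\
  &\ge c\left(m-\binom s2\right)+(g-0.98s)R.
\end{align*}
The last term is nonnegative, so \eqref{eq:bottom} follows.
\end{proof}

\section{Proof of the Brouwer-type bounds}\label{sec:Brouwer}

In this section \(n\) is arbitrary. The majorant in the next proof, and the
way it is summed, are due to Yuan and Zhang \cite[Section~2]{YZ}, who treat
the case \(z_{ij}=P_{ij}\). We keep the linear term free.

\begin{lemma}\label{lem:majorant}
Let \(P\) be a projection of rank \(k\). Put \(a_i=1-p_i\) and
\(\tau=\sum_ip_ia_i\). If the real numbers \(z_{ij}\) satisfy
\(|z_{ij}|\le t|P_{ij}|\), then
\begin{multline*}
  \sum_{i<j}(p_i+p_j-1+2z_{ij})_+\\
  \le\binom k2+t^2\Big(k-\frac\tau2\Big)+2\sum_{i<j}p_ip_jz_{ij}
  +\frac12\Big(\tau-\tau^2+\sum_ip_i^2a_i^2\Big).
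\end{multline*}
\end{lemma}

\begin{proof}
Fix a pair \(i<j\), and write \(a=a_ia_j\), \(p=p_ip_j\) and \(z=z_{ij}\).
Then \(p_i+p_j-1=p-a\) and \(a+p\le1\). We claim that
\begin{equation}\label{eq:majorant}
  (p-a+2z)_+\le\frac{1-p}{a}z^2+2pz+p(1-a).
\end{equation}
If \(a=0\), then \(z=0\) by \eqref{eq:rows}. In that case we read the first
term on the right as zero, and equality holds. If \(a>0\), the right-hand
side exceeds \(p-a+2z\) by \((1-p)(z-a)^2/a\ge0\). It is also nonnegative,
since \(ap\le(1-a)(1-p)\) makes its discriminant nonpositive. This proves
\eqref{eq:majorant}.

Now sum over all pairs. Since \((1-p)/a=a_i^{-1}+a_j^{-1}-1\), it follows
from \eqref{eq:rows} that the quadratic terms contribute at most
\[
  t^2\Big(\sum_{i:\,a_i>0}p_i-\frac\tau2\Big)
  \le t^2\Big(k-\frac\tau2\Big).
\]
Since \(\sum_ip_i^2=k-\tau\), the constant terms contribute
\[
  \frac{k^2-k+\tau}{2}-\frac12\Big(\tau^2-\sum_ip_i^2a_i^2\Big).\qedhere
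\]
\end{proof}

\begin{proposition}\label{prop:coarse}
For every graph \(G\) and every \(1\le r\le n\),
\begin{align}
  S_r(G)&\le m+\binom r2+t^2r+1,\label{eq:coarse1}\\
  S_r(G)&\le2m+\frac{t^2n}4,\label{eq:coarse2}\\
  S_r(G)&\le r(n-1)+t(n-r)+\frac{t^2n}4.\label{eq:coarse3}
\end{align}
\end{proposition}

\begin{proof}
Choose \(P\) of rank \(r\) with \(\tr(PQ_t(G))=S_r(G)\), and let
\(\mathbf p=(p_1,\dots,p_n)\tp\). We have
\[
  2\sum_{i<j}p_ip_jP_{ij}=\mathbf p\tp P\mathbf p-\sum_ip_i^3
  \le\sum_ip_i^2a_i\le\tau,\qquad
  \sum_ip_i^2a_i^2\le\frac\tau4.
\]
By \eqref{eq:trace} and Lemma~\ref{lem:majorant} with \(z_{ij}=tP_{ij}\),
\[
  S_r(G)-m-\binom r2-t^2r
  \le\Big(t-\frac{t^2}2+\frac58\Big)\tau-\frac{\tau^2}2
  \le\frac98\tau-\frac{\tau^2}2<1.
\]
This is \eqref{eq:coarse1}.

For any projection \(P'\) and any graph \(G'\) with degrees \(d_i\), the
Cauchy--Schwarz inequality and \eqref{eq:rows} give
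\[
  \tr\big(P'Q_t(G')\big)\ge\sum_i\Big(d_iP'_{ii}-t\sqrt{d_iP'_{ii}}\Big)
  \ge-\frac{t^2n}{4}.
\]
Taking \(P'=I-P\) and \(G'=G\) yields \eqref{eq:coarse2}. Taking \(P'=P\)
and \(G'=\overline G\) yields \eqref{eq:coarse3}, by \eqref{eq:complement}
and \(\tr(PJ)\le n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let \(P\) project onto the span of \(k\) leading eigenvectors of
\(D-A_\Gamma\). Then
\[
  S_k(\Gamma)-m\le\sum_{i<j}\big(p_i+p_j-1+2|P_{ij}|\big)_+.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:rows},
\[
  2\sum_{i<j}p_ip_j|P_{ij}|
  \le\Big(\sum_ip_i^2\Big)\Big(\sum_{i\ne j}P_{ij}^2\Big)^{1/2}
  =(k-\tau)\sqrt\tau.
\]
Moreover \(p_ia_i\le\min\{1,\tau\}\le\sqrt\tau\), so
\(\sum_ip_i^2a_i^2\le\tau^{3/2}\). Lemma~\ref{lem:majorant}, with \(t=1\)
and \(z_{ij}=|P_{ij}|\), now gives
\[
  S_k(\Gamma)-m-\binom{k+1}2\le k\sqrt\tau-\frac{\tau^2}{2}.
\]
The right-hand side is largest at \(\tau=(k/2)^{2/3}\), where it equals
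\(\frac32(k/2)^{4/3}\). This proves \eqref{eq:signed}.

For the lower bound, let \(k\ge54\). Let \(q\) be the largest odd prime
with \(2q^3\le k\), and put \(j=q^2-q+1\) and \(n=k+j\). Let \(C\) be the
matrix of Theorem~\ref{thm:Taylor}. Then \((C+I)\otimes J_2-I\) is the
adjacency matrix of a signed complete graph of order \(2q^3+2\le n\), and
it has the eigenvalue \(2q^2+1\) with multiplicity \(j\). Extend this
signed graph arbitrarily to a signed complete graph \(\Gamma\) of order
\(n\).

By interlacing, each of the \(j\) smallest eigenvalues of
\((n-1)I-A_\Gamma\) is at most \(n-1-(2q^2+1)\). The trace is \(2m\), where
\(m=\binom n2\). Hence
\begin{align*}
  S_k(\Gamma)-m&\ge\binom n2-j(n-1)+j(2q^2+1)\\
  &=\binom k2-\binom j2+j(2q^2+1)
  \ \ge\ \binom{k+1}2-k+\frac32j^2.
\end{align*}
The prime number theorem gives \(j=(1-o(1))(k/2)^{2/3}\), which completes
the proof.
\end{proof}

For instance, \(k=54\) and \(q=3\) give a signing of \(K_{61}\) with
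\(S_k(\Gamma)\ge m+\binom{k+1}2+58\), contrary to the conjecture of Wang
and Hou.

\section{Maximum energy}\label{sec:energy}

Assume from now on that \(n\ge1000T^2\), and put
\(k_0=\lfloor(n+1)/3\rfloor\). Let \(G\) maximize \(\En_t\) among the
graphs of order \(n\). Let \(\sigma\) be an index attaining the maximum in
Lemma~\ref{lem:index}. Since \(\En_t(G)>0\), we have \(1\le\sigma\le n-1\).
Put
\[
  k=\min\{\sigma,n-\sigma\},\qquad c=\frac{2k}n.
\]
We first check that Theorem~\ref{thm:sharp} applies.

\begin{proposition}\label{prop:range}
We have \(n/4<k<3n/8\), and hence \(\frac12<c<\frac34\).
\end{proposition}

\begin{proof}
Note that \(0<c\le1\). Suppose first that \(\sigma=k\), so that
\(\En_t(G)/2=S_k(G)-cm\). Use \eqref{eq:coarse1} if \(m\le M_{n,k}\), and
\eqref{eq:coarse3} otherwise. In each case the resulting bound is largest
at \(m=M_{n,k}\), and \(M_{n,k}+\binom k2=k(n-1)\).

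Suppose next that \(\sigma=s\), so that \(\En_t(G)/2=S_s(G)-(2-c)m\). Use
\eqref{eq:coarse2} if \(m\le\binom s2\), and \eqref{eq:coarse1} otherwise.
In each case the resulting bound is largest at \(m=\binom s2\).

By \eqref{eq:h}, all four cases give
\begin{equation}\label{eq:coarse-energy}
  \frac{\En_t(G)}2\le h_n(k)+\frac54T^2n\le h_n(k)+\frac{n^2}{800}.
\end{equation}

Let \(\phi(x)=(x-\frac13)^2(\frac43-x)\). Since
\(x(1-x)^2=\frac4{27}-\phi(x)\), we have
\begin{equation}\label{eq:h-phi}
  h_n(j)=\frac{4n^2}{27}-n^2\phi\Big(\frac jn\Big)-\frac{j(n-j)}n.
\end{equation}
As \(|k_0-n/3|\le\frac13\), this gives
\(h_n(k_0)\ge\frac{4}{27}n^2-1-\frac n4\). By \eqref{eq:lower} and the
maximality of \(G\), we have \(\En_t(G)/2\ge h_n(k_0)\). Together with
\eqref{eq:coarse-energy} and \eqref{eq:h-phi}, this yields
\[
  \phi\Big(\frac kn\Big)\le\frac1{800}+\frac1{4n}+\frac1{n^2}<0.0016.
\]
The function \(\phi\) decreases on \([0,\frac13]\) and increases on
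\([\frac13,\frac12]\). Both \(\phi(\frac14)=13/1728\) and
\(\phi(\frac38)=23/13824\) exceed \(0.0016\), and the result follows.
\end{proof}

\begin{proof}[Proof of the value \eqref{eq:maximum} in
Theorem~\ref{thm:main}]
If \(\sigma=n-k\), then \eqref{eq:bottom}, \eqref{eq:h} and
\eqref{eq:lower} give
\[
  \frac{\En_t(G)}2=cm-B_k(G)\le c\binom s2=h_n(k)
  <\frac{\En_t(\CS_{n,k})}2,
\]
which contradicts the maximality of \(G\). Hence \(\sigma=k\). Now
\eqref{eq:top} gives
\begin{equation}\label{eq:chain}
  \frac{\En_t(G)}2=S_k(G)-cm\le h_n(k)+\gamma_k
  \le\frac{\En_t(\CS_{n,k})}2\le\frac{\En_t(G)}2.
\end{equation}
Thus equality holds throughout. By \eqref{eq:lower} and maximality again,
\(h_n(j)+\gamma_j\le\En_t(G)/2\) for every integer \(j\) with
\(n/4\le j\le3n/8\). So \(k\) attains the maximum in \eqref{eq:maximum},
and \(\En_t(G)\) has the stated value.
\end{proof}

\section{Equality and uniqueness}\label{sec:equality}

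\begin{theorem}\label{thm:equality}
Under the hypotheses of Theorem~\ref{thm:sharp}, a graph \(G\) attains
equality in \eqref{eq:top} only if \(G\cong\CS_{n,k}\).
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:sharp}. By \eqref{eq:remainder},
equality forces \(R=0\). Then \(P=P^+\), so
\(\tr(PX^+)=k(n-1)+\gamma_k\). Hence the sum in \eqref{eq:compare}, taken
for \(G'=G\), is zero. Each of its terms is negative by
Theorem~\ref{thm:gain}. The sum is therefore empty, and \(G=H\).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By \eqref{eq:chain} and Theorem~\ref{thm:equality}, every extremal graph is
isomorphic to \(\CS_{n,k}\) for some \(k\) attaining the maximum in
\eqref{eq:maximum}. It remains to show that \(k_0\) is the only such index
when \(t\le1\).

Let \(n/4\le k\le3n/8\). A direct calculation gives
\begin{equation}\label{eq:h-difference}
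  h_n(k+1)-h_n(k)=\frac{(s-1)(n-3k-2)}n.
\end{equation}
Subtracting \eqref{eq:gamma} for \(k\) from the same equation for \(k+1\),
we get
\[
  (\gamma_{k+1}-\gamma_k)(\gamma_{k+1}+\gamma_k+s-2+tk)
  =t^2(s-k-1)+(1-t)\gamma_k.
\]
The right-hand side is positive. Since
\(\gamma_k\le t^2ks/(s-1)\le t^2(k+1)\), it is at most \(t^2(s-tk)\). The
second factor on the left is at least \(t(n-2)\). Using \(k\ge s/3\) and
\(t(1-t/3)\le\frac23\), we obtain
\begin{equation}\label{eq:gamma-difference}
  0<\gamma_{k+1}-\gamma_k\le\frac{t(s-tk)}{n-2}
  \le\frac{2s}{3(n-2)}<\frac{s-1}n.
\end{equation}
We have \(n-3k-2\ge0\) for \(k<k_0\), and \(n-3k-2\le-1\) for
\(k\ge k_0\). By \eqref{eq:h-difference} and \eqref{eq:gamma-difference},
the sequence \(h_n(k)+\gamma_k\) strictly increases up to \(k_0\) and then
strictly decreases.
\end{proof}

\begin{corollary}\label{cor:QE}
Let \(n\ge1000\), \(k=\lfloor(n+1)/3\rfloor\) and \(s=n-k\). Every graph
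\(G\) of order \(n\) satisfies
\[
  \QE(G)\le\frac{2ks(s-1)}n+\sqrt{(n-2)^2+4ks}-(n-2),
\]
with equality if and only if \(G\cong\CS_{n,k}\).
\end{corollary}

\begin{proof}
For \(t=1\) we have \(b=n-2\). Solve \eqref{eq:gamma} and apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:threshold}
The hypothesis \(n\ge1000t^2\) in Theorem~\ref{thm:main} is optimal up to
the constant: if \(t\ge\sqrt n\) and \(n\) is large, no complete split
graph is extremal. To see this, let \(\|A\|_*\) be the adjacency energy.
The triangle inequality for the trace norm gives
\[
  \big|\En_t(G)-t\|A\|_*\big|\le\sum_i\Big|d_i-\frac{2m}n\Big|.
\]
For \(\CS_{n,k}\), the right-hand side is \(2h_n(k)\le8n^2/27\). This graph
has at most one positive adjacency eigenvalue, so \(\|A\|_*\le2n\). Hence
\(\En_t(\CS_{n,k})\le(\frac8{27}+o(1))\,tn^{3/2}\) for \(t\ge\sqrt n\). On
the other hand, take a Paley graph of order \((1-o(1))n\) and add isolated
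vertices to reach order \(n\). For this graph the right-hand side is
\(o(n^2)\) and \(\|A\|_*=(\frac12+o(1))n^{3/2}\), so its energy is
\((\frac12+o(1))\,tn^{3/2}\).
\end{remark}

\end{document}
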